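# Exponential Growth of Tunneling Orbits with Bounded Action in Complex-Domain Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Onishi, Shudo, Ikeda and Takahashi encoded the complex orbits of a kicked Gaussian barrier by symbols. On numerical grounds they proposed a formula for the imaginary part of the action in terms of these symbols. The formula implies that only polynomially many sequences lie below any fixed action. We prove it for strongly kicked sequences, with an error uniform in their length, and show that it fails in general. For large $s$, the number of itineraries whose action, summed in absolute value, is at most $s$ grows exponentially with time. In natural units the rate is $\log(s/\pi)+o(1)$. This holds for all barrier parameters, both for homoclinic orbits and for the saddle points of a propagated wave packet, although the real dynamics has no chaos.

## I. Introduction

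Tunneling in a non-integrable system depends on the classical dynamics around the barrier. It is affected by chaotic seas [2], by nonlinear resonances [3], and by real homoclinic orbits [4]. Ref. [5] is a recent review.

A description by classical orbits alone requires complex phase space. For quantum maps this approach began in Ref. [6]. For the Hénon map the candidate orbits were later related to the Julia set [7,8], and the number surviving the Stokes phenomenon was computed in the horseshoe regime [9]. Since an orbit is weighted by $e^{-\mathrm{Im}S/\hbar}$, the practical question is how many candidates have small imaginary action.

Onishi, Shudo, Ikeda and Takahashi [1,10] addressed this question for a scattering map whose chaos lies entirely in the complex domain. In Ref. [1] they partitioned complex phase space and inferred from numerical observations a formula for $\mathrm{Im}S$ in terms of symbolic sequences. They found that the significant orbits increase only algebraically with time, and attributed this to the absence of real chaos.

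On the mathematical side, their map is a transcendental Hénon map, so it has infinite topological entropy by a theorem of Arosio, Benini, Fornæss and Peters [11]. Hyperbolicity has also been proved for some scattering maps with real horseshoes [12]. Neither result controls the action. To our knowledge, the formula of Ref. [1] has not been proved, and the number of orbits below a given action has not been determined.

We obtain two results. First, the formula is correct for an explicit class of sequences. Second, outside this class it can overestimate the action by a factor of order $\log n$ for orbits of length $n$. This error changes the count from polynomial to exponential, and we find the exponential rate for large action.

The proof uses some known ideas. The coding follows the anti-integrable method of Aubry and Abramovici [13], applied to the partition of Ref. [1]. Our local model is the semi-standard map [14], whose logarithmically growing solution is familiar from separatrix splitting [15]. The resonance we exploit is of the same kind as in Chirikov's accelerator modes [16].

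Section II states the results and explains the mechanism, leaving the proofs to Sec. III. Section IV summarizes and lists what remains open. Two appendices prove auxiliary lemmas.

## II. Tunneling Orbits with Bounded Action

### A. Scattering Map and Symbols

The Hamiltonian of Ref. [1] is $p^2/2+ke^{-\gamma q^2}\sum_j\delta(t-j)$, with $k,\gamma>0$. Put $z=\sqrt\gamma\,q$ and $\kappa=2\gamma k$. Write $\Delta z_j=z_{j+1}-z_j$ and $\Delta^2z_j=\Delta z_j-\Delta z_{j-1}$. The equation of motion is

$$\Delta^2z_j=F(z_j),\qquad F(z)=\kappa ze^{-z^2}.\tag{1}$$

We label the partition of Ref. [1] by integers. Let $B(z)=\mathrm{Im}\,z^2-\arg z$. A point of the open first quadrant with $B\ge0$ has the symbol $\nu(z)=1+\lfloor B/2\pi\rfloor$, and we set $\nu(-z)=-\nu(z)$. These are the symbols $(1,1,\nu)$ and $(-1,-1,\nu)$ of Ref. [1].

The complex conjugates of these points carry the symbols that Ref. [1] discards on account of the Stokes phenomenon. All remaining points have the symbol $0$. We call the integer symbols *allowed*. A point with an allowed symbol satisfies

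$$\bigl|\,|\nu(z)|-\mathrm{Im}\,z^2/2\pi\,\bigr|\le1.\tag{2}$$

We consider two kinds of *orbits of length $n$*.

**(H)** Homoclinic orbits: $z_j\to0$ as $j\to\pm\infty$, and $\nu(z_j)=0$ outside $1\le j\le n$.

**(S)** Solutions of the semiclassical shooting problem: Eq. (1) holds for $1\le j\le n$, the point $z_{n+1}$ is a given real number, and
$$z_0=\alpha z_1+\beta,\qquad \alpha=\sigma^2/(\sigma^2+i).$$
The last condition describes the initial manifold of a coherent state with width parameter $\sigma$. The constant $\beta$ is fixed by its center. These orbits are the candidates for the Van Vleck sum.

The *itinerary* of an orbit is the word $\nu(z_1)\dots\nu(z_n)$. We measure actions in units of $1/\gamma$. With $W(z)=\frac\kappa2e^{-z^2}=F(z)/2z$, define

$$\mathrm{Im}S=\mathrm{Im}\sum\bigl[\tfrac12(\Delta z_j)^2-W(z_j)\bigr],\qquad
\mathcal A=\sum\bigl[\tfrac12|\Delta z_j|^2+|\mathrm{Im}W(z_j)|\bigr],$$

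where the sums run over all steps and all kicks. We call $\mathcal A$ the *gross action*. It bounds the imaginary action of every part of the orbit, so a bound on $\mathcal A$ cannot result from cancellation.

In (S) the wave packet adds to the action a quadratic polynomial in $z_0$. This term is uniformly bounded for the orbits we construct, and we omit it.

### B. Validity of the Symbolic Formula

For a word $\nu_1\dots\nu_n$, put $x_j=\mathrm{sgn}(\nu_j)\sqrt{|\nu_j|}$ and $x_0=x_{n+1}=0$. The formula of Ref. [1], applied to a whole homoclinic orbit, reads

$$\mathrm{Im}S\approx\tilde s:=\pi\sum_{j=0}^n(\Delta x_j)^2.\tag{3}$$

To state when it holds, let $\xi(\nu)$, for $\nu\ge1$, be the solution in the first quadrant of
$$\xi^2-\log(2\kappa\xi^2)=i\pi(2\nu-1),$$
and let $\xi(-\nu)=-\xi(\nu)$. For a word of nonzero symbols, put
$$\xi_j=\xi(\nu_j),\qquad A_j=-2\xi_j\Delta^2\xi_j,\qquad \epsilon_j=\frac{\log|A_j|}{|\xi_j|}\qquad(1\le j\le n).$$
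Unless stated otherwise, the end values are $\xi_0=\xi_{n+1}=0$, $\epsilon_0=\sqrt{\log|\xi_1|}$ and $\epsilon_{n+1}=\sqrt{\log|\xi_n|}$.

The word is *$K$-admissible* if, for $1\le j\le n$,

$$\begin{gathered}|\nu_j|\ge K^2,\qquad|\mathrm{Arg}A_j|\le2\pi/3,\qquad1\le\log|A_j|\le|\nu_j|/K,\\
|\Delta^2\xi_j|\ge K\max(\epsilon_{j-1},\epsilon_j,\epsilon_{j+1}).\end{gathered}\tag{4}$$

For example, a word of nonzero symbols with all $\Delta^2x_j\ne0$ becomes admissible when its symbols are multiplied by a large integer.

**Theorem 1.** *For every $\kappa>0$ there are $C$ and $K_1$ with the following property. If $K\ge K_1$, every $K$-admissible word, of any length, is the itinerary of a transverse homoclinic orbit satisfying*
$$|\mathrm{Im}S-\tilde s|\le C\tilde s/K.$$

### C. Growth of the Number of Orbits

We first see what (3) would imply if it held for all words. For integers $0\le a<b$,
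$$(\sqrt b-\sqrt a)^2\ge\sum_{l=a+1}^b(\sqrt l-\sqrt{l-1})^2\ge\sum_{l=a+1}^b\frac1{4l}.$$
A word begins and ends next to the symbol $0$. With $\nu_{\max}=\max|\nu_j|$, it follows that

$$\tilde s\ge\tfrac\pi2\log\nu_{\max}.\tag{5}$$

Moreover, each change of symbol costs at least $\pi/4\nu_{\max}$. A bound on $\tilde s$ therefore bounds both the symbols and the number of changes. Only polynomially many words of length $n$ have $\tilde s\le s$.

The actual dynamics behaves differently. Let $\mathcal N(n,s)$ be the number of allowed words that are itineraries of orbits of length $n$ with $\mathcal A\le s$.

**Theorem 2.** *For every $\kappa>0$, in each of the problems* (H) *and* (S)*, both*
$$\liminf_{n\to\infty}\frac1n\log\mathcal N(n,s)\qquad\text{and}\qquad\limsup_{n\to\infty}\frac1n\log\mathcal N(n,s)$$
*are equal to*
$$\log\frac s\pi+o(1)\qquad(s\to\infty).\tag{6}$$
*The lower bound is attained by orbits with $0<\mathrm{Im}S\le s$ and $\nu_{\max}\ge c(s)\,n$, where $c(s)>0$.*

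In the original units the rate is $\log(\gamma s/\pi)$. It does not depend on the height of the barrier. Combining the last statement with (5) gives the following.

**Corollary.** *For every $\kappa>0$ there are exponentially many homoclinic orbits of length $n$, with allowed itineraries, whose imaginary actions are positive and bounded independently of $n$, while $\tilde s\ge\frac\pi2\log n-O(1)$.*

### D. Slow Flights along the Diagonal

Far out along $\arg z=\pi/4$, cells with neighboring symbols are close together. At symbol level $N$, a change of symbol by $O(1)$ costs an action $O(1/N)$. An orbit at level $N\sim n$ can therefore move chaotically for about $n$ steps at bounded cost. The difficulty is to reach that level, which according to (5) costs about $\log n$.

There is a cheaper route. The orbit leaves a fixed cell with vanishing momentum and drifts to $z\approx\sqrt{\log N}$. It then flies almost freely to $e^{i\pi/4}\sqrt{2\pi N}$ in about $2N$ steps. The free segment crosses about $N$ cells, but costs only $\pi/2+o(1)$.

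The speed is chosen so that $z^2$ advances by $2\pi i$ per step on arrival. Successive kicks then have the same phase, and they draw the orbit back into the strongly kicked regime. Section III C makes this construction rigorous.

## III. Construction and Enumeration of Complex Orbits

The letter $C$ denotes constants that depend only on $\kappa$.

### A. Strongly Kicked Orbits

On the first quadrant put $\chi(z)=z^2-\log(2\kappa z^2)$, so that $2zF(z)=e^{-\chi(z)}$. For $\mathrm{Im}\,\zeta>2$, the map $w\mapsto\zeta+\mathrm{Log}(2\kappa w)$ is a contraction of the strip $\mathrm{Im}\,\zeta\le\mathrm{Im}\,w\le\mathrm{Im}\,\zeta+\pi$. Hence $\chi$ has a holomorphic inverse $Z$ on this half-plane. For large $|\zeta|$,

$$Z^2=\zeta+O(\log|\zeta|),\qquad2ZZ'=(1-Z^{-2})^{-1},\qquad Z''=O(|\zeta|^{-3/2}).\tag{7}$$

Define $Z_\nu(u)=Z(i\pi(2\nu-1)+u)$ for $\nu\geq1$, and $Z_{-\nu}=-Z_\nu$. Thus $\xi(\nu)=Z_\nu(0)$. At a site with $z_j=Z_\nu(u_j)$, Eq. (1) becomes

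$$-2z_j\Delta^2z_j=e^{-u_j}.\tag{8}$$

For $\nu>0$, the point $z=Z_\nu(u)$ has symbol $\nu$ whenever $|\mathrm{Im}\,u+\arg z|<\pi$.

By (7), $\xi(\nu)/\sqrt\nu$ and $d\xi/d\sqrt\nu$ both equal $e^{i\pi/4}\sqrt{2\pi}\,[1+O(\nu^{-1}\log\nu)]$. So if neighboring symbols are zero or at least $K^2$ in modulus, then

$$\tfrac12(\Delta\xi_j)^2=i\pi(\Delta x_j)^2[1+O(1/K)].\tag{9}$$

The next lemma connects a distant point to the origin. It is proved in Appendix A.

**Lemma 1.** *Let $|z|$ be large and $|\arg z-\pi/4|\le\pi/12$. There is a sequence $z_0=z$, $z_1=\varphi(z)$, $z_2,\dots$, holomorphic in $z$, that solves (1) for $j\ge1$ and tends to $0$. All $z_j$ with $j\ge1$ have symbol $0$, and*
$$|\varphi(z)|\le C\sqrt{\log|z|},\qquad\sum_{j\ge1}\bigl(|\Delta z_j|^2+|\mathrm{Im}W(z_j)|\bigr)\le C|z|.$$

We extend $\varphi$ by $\varphi(-z)=-\varphi(z)$.

**Lemma 2.** *Suppose that (4) holds with $K$ large, for some end values $\xi_0,\xi_{n+1},\epsilon_0,\epsilon_{n+1}$. Let $z_j=Z_{\nu_j}(u_j)$ with $|u_j+\mathrm{Log}A_j|\le1/10$ for $1\le j\le n$, and let $|z_j-\xi_j|\le C\epsilon_j$ for $j=0,n+1$. Then $\nu(z_j)=\nu_j$ and*

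$$-2z_j\Delta^2z_j=A_j[1+O(1/K)],\tag{10}$$

$$\sum_{j=0}^n\bigl|(\Delta z_j)^2-(\Delta\xi_j)^2\bigr|+\sum_{j=1}^n\Bigl|\frac{\Delta^2z_j}{z_j}\Bigr|\le\frac CK\sum_{j=0}^n|\Delta\xi_j|^2.\tag{11}$$

*Proof.* We have $|u_j|\le4\log|A_j|\le4|\nu_j|/K$. By (7), $|z_j-\xi_j|\le C\epsilon_j\le C|\xi_j|/K$. The last condition in (4) then gives $\Delta^2z_j=\Delta^2\xi_j[1+O(1/K)]$, and (10) follows. The symbol is $\nu_j$ because $2\pi/3+1/10+\pi/4<\pi$.

In the $\ell^2$ norm,
$$\|z-\xi\|\le C\|\epsilon\|\le C\|\Delta^2\xi\|/K\le C\|\Delta\xi\|/K.$$
The Cauchy–Schwarz inequality now bounds the first sum in (11). For the second sum, use $|\Delta^2z_j/z_j|\le C|\Delta^2\xi_j|\epsilon_j\le C|\Delta^2\xi_j|^2/K$. ∎

*Proof of Theorem 1.* Put $z_0=\varphi(z_1)$ and $z_{n+1}=\varphi(z_n)$, and define
$$\Phi_j(u)=-\mathrm{Log}(-2z_j\Delta^2z_j).\tag{12}$$
By (10), $\Phi$ maps the polydisk of radius $1/10$ about $(-\mathrm{Log}A_j)_j$ holomorphically into the concentric polydisk of radius $C/K$. Each $\Phi_j$ depends on at most three variables. By Cauchy's estimate, $\Phi$ is therefore a contraction, in the maximum norm, on the polydisk of radius $1/20$.

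The fixed point solves (8). Lemma 1 completes it to a homoclinic orbit with the required itinerary. A common tangent vector of the stable and unstable manifolds would give a fixed vector of $D\Phi$, so the orbit is transverse.

Since $W(z_j)=\Delta^2z_j/2z_j$, Eqs. (9) and (11) give the estimate for the central part of the orbit. The two tails add $O(|\xi_1|+|\xi_n|)=O(\tilde s/K)$. ∎

### B. Slow Departure from a Cell

When $|z|$ is large and the steps are small, (8) is approximately $\Delta^2u_j=-e^{-u_j}$. We need a real solution of this equation whose momentum tends to zero, and a deformation of it with small complex momentum. Lemmas 3 and 4 are proved in Appendix B.

**Lemma 3.** *For large $\Lambda$ there is a real sequence with $U_0=-\Lambda$ and $\Delta^2U_j=-e^{-U_j}$ for $j\ge1$, such that $d_j=\Delta U_j$ decreases to zero. With $b_j=e^{-U_j}$, it satisfies*
$$jd_j\to2,\quad j^2b_j\to2,\quad\Lambda/2\le d_0\le\Lambda,\quad b_1\ge\Lambda/4,\quad d_{j-1}^2\le4\Lambda b_j.$$

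We call $\Lambda$ the *depth*. Fix $\tau\in\{1,1+i\}$ and a large number $L$. For small $P>0$, put $M=\lfloor L/P\rfloor$, $\omega_j=\tau Pj/2$ and $\theta(\omega)=2\log(\sinh\omega/\omega)$. Define
$$\bar u_j=U_j+\theta(\omega_j),\qquad\bar b_j=e^{-\bar u_j}=b_j\,\omega_j^2/\sinh^2\omega_j.$$
Since $\theta'=2\coth\omega-2/\omega$ and $\theta''=2/\omega^2-2/\sinh^2\omega$, Taylor's formula gives
$$\Delta^2\bar u_j+\bar b_j=\Bigl(\frac2{j^2}-b_j\Bigr)\Bigl(1-\frac{\omega_j^2}{\sinh^2\omega_j}\Bigr)+O(P^4).$$
The second factor is bounded, and it tends to zero with $P$ for each fixed $j$. The first factor is $o(b_j)$ as $j\to\infty$. Hence, as $P\to0$ with $L$ and $\Lambda$ fixed,

$$\max_{1\le j\le M}\frac{|\Delta^2\bar u_j+\bar b_j|}{b_j}\to0,\qquad\Delta\bar u_M=\tau P\coth\omega_M+o(P).\tag{13}$$

For small $P$ and $j\le M$ we also have

$$|\bar b_j|\le Cb_j,\quad|\bar b_M|\le CP^2e^{-L},\quad P\le Ld_j,\quad|\Delta\bar u_j|\le CLd_j.\tag{14}$$

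**Lemma 4.** *Let $L$ and $\Lambda$ be large, and let $P$ be small enough depending on them. The problem*
$$-\Delta^2\delta_j+\bar b_j\delta_j=f_j\quad(1\le j\le M),\qquad\delta_0=0,\qquad\Delta\delta_M=\eta P$$
*has a unique solution. With $\|f\|_*=\max_j|f_j|/b_j$, it satisfies*
$$|\delta_j|+|\Delta\delta_j|/d_j\le CL(\|f\|_*+|\eta|)\qquad(1\le j\le M),$$
*where $C$ is independent of $L$ and $\Lambda$.*

### C. Reaching Distant Cells at Bounded Cost

**Proposition.** *Fix* (H) *or* (S)*. There are constants $C_*$ and $K_0$, and integers $N'=N+o(N)$ and $\ell=2N+o(N)$ defined for large $N$, with the following property.*

*Let $K\ge K_0$ and $D\ge1$, and let $N$ be large enough depending on $K$ and $D$. Let $\nu_1\dots\nu_{n'}$ be a word with $\nu_1=\nu_{n'}=N'$ and all $\nu_j\ge N/2$. Put $\nu_0=\nu_{n'+1}=N'-1$, and suppose that*
$$|\Delta\nu_j|\le D\quad(0\le j\le n'),\qquad|\Delta^2\nu_j|\ge K\log(20D)\quad(1\le j\le n').\tag{15}$$
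*Then there is an orbit of length $n'+2\ell$ whose itinerary is allowed and contains this word in positions $\ell+1,\dots,\ell+n'$. Both $\mathcal A$ and $\mathrm{Im}S$ differ by at most $C_*$ from*
$$[1+O(1/K)]\;\pi\sum_{j=1}^{n'-1}\bigl(\Delta\sqrt{\nu_j}\bigr)^2.\tag{16}$$

*Proof.* We choose $L$ first, then a large integer $\nu_*$ and $K_0$, and $N$ last. The constants $C$ depend on none of these. Unless stated otherwise, $o(1)$ refers to $N\to\infty$ and is uniform in the word. Put

$$X=\sqrt{\log N},\quad R=\sqrt{2\pi N},\quad P=\frac{\sqrt2\,\pi X}R,\quad m=\Bigl\lfloor2N-\frac{XR}{\sqrt2\,\pi}\Bigr\rfloor.$$

Let $M=\lfloor L/P\rfloor$, $N'=N+M$ and $\ell=2M+m$. Note that $Pm=\sqrt2\,XR\,[1+o(1)]$.

**Step 1: the unknowns.** The orbit consists of a flight, the word, and a second flight traversed backward. Equation (1) is reversible, so we describe only the first flight. It has four parts.

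1. A *launch site* $z=Z_{\nu_*}(u)$. Its outer neighbor is $\varphi(z)$, $\alpha z+\beta$, or the given real point, according to the boundary condition.
2. A *launch zone* $z_j=Z_{\nu_*}(u_j)$, $1\le j\le M$, whose site $0$ is the launch site. Here $\tau=1+i$.
3. A *free segment* $w_0,\dots,w_m$. Its ends $w_0=z_a$ and $w_m=z_b$ are the sites $M$ of the launch zone and the arrival zone.
4. An *arrival zone* $z_j=Z_{N'-j}(u_j)$, $1\le j\le M$, numbered backward in time. Its site $0$ is the first site of the word. Here $\tau=1$.

In each zone, site $M+1$ is the adjacent point of the free segment. This defines $u_{M+1}$.

The outer neighbor of the launch site is $\alpha'z+o(z)$ for large $z$, where $\alpha'\in\{0,\alpha\}$. At that site put $A=4\pi i\nu_*(1-\alpha')$. The depth of the launch zone is $\log|A|$. The depth of the arrival zone is $\log(2\pi|\Delta^2\nu_1|)$, which takes finitely many values for given $D$. For the word, define $A_j$ using the end values $\xi_0=\xi_{n'+1}=\xi(N'-1)$.

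The unknowns range over the following compact convex set.

- At the launch sites and the sites of the word, $|u+\mathrm{Log}A|\le1/10$, with the corresponding value of $A$.
- In each zone, $u_j=\bar u_j+\delta_j$, where $|\delta_j|\le L^{-2}$ for $1\le j\le M$ and $|\Delta\delta_j|\le L^{-2}d_j$ for $1\le j<M$.
- On each free segment, $w_l=z_a+lv+e_l$, where $v=(z_b-z_a)/m$, $e_0=e_m=0$ and $\Delta^2e_l=y_l$. The unknowns are the forces $y_1,\dots,y_{m-1}$, subject to

$$|y_l|\le e^{-L/2}P^2\times\begin{cases}X^{-1}e^{-Pl/8},&l\le m/2,\\ R^{-1}e^{-P(m-l)/8},&l>m/2.\end{cases}\tag{17}$$

We construct a continuous map of this set into itself whose fixed points are orbits.

**Step 2: the launch site and the word.** In each zone, $|u_1|\le\Lambda+1$. At the launch site, (7) therefore gives $-2z\Delta^2z/A\to1$ as $\nu_*\to\infty$. The update
$$u\mapsto-\mathrm{Log}A-\mathrm{Log}(-2z\Delta^2z/A)$$
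thus preserves the range of $u$ once $\nu_*$ is large.

On the word, (7) gives $A_j=-2\pi i\Delta^2\nu_j+o(1)$. Hence (15) implies (4), with $\epsilon_0=\epsilon_1$ and $\epsilon_{n'+1}=\epsilon_{n'}$. The bound on $u_1$ in the arrival zones supplies the end conditions of Lemma 2. So the update (12) preserves the ranges on the word.

In every zone we also have $|u_0+\Lambda|\le4$.

**Step 3: the free segment.** In both zones, $u_M=\log N+O(\log\log N)$. Therefore
$$z_a=X[1+o(1)],\qquad z_b^2=2\pi iN+O(X^2),\qquad v=e^{i\pi/4}\frac\pi R[1+o(1)].$$
By (14),
$$|F(z_a)|\le CP^2e^{-L}/X,\qquad|F(z_b)|\le CP^2e^{-L}/R.\tag{18}$$

Put $t=l/m$. The Dirichlet Green function of $-\Delta^2$ on the segment is $\min(l,l')(m-\max(l,l'))/m$. Summing it against (17) gives

$$|e_l|\le Ce^{-L/2}\Bigl(\frac{1-t}X+\frac tR\Bigr),\qquad|e_1|\le Ce^{-L/2}\frac PX,\qquad|e_{m-1}|\le Ce^{-L/2}\frac PR.\tag{19}$$

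Since $\mathrm{Im}\,z_a\ge\nu_*/X$, all $w_l$ lie in the first quadrant.

On the straight line we have the identity
$$(z_a+lv)^2=(1-t)z_a^2+tz_b^2-t(1-t)(z_b-z_a)^2.$$
Here $\mathrm{Re}(z_b-z_a)^2=-Pm[1+o(1)]$, while $\mathrm{Re}\,z_a^2$ and $\mathrm{Re}\,z_b^2$ are $O(X^2)=o(Pm)$. By (19), adding $e_l$ changes the square by at most $Ce^{-L/2}[1+t(1-t)R/X]$, and $R/X=o(Pm)$. Thus, for $l\le m/2$,
$$\mathrm{Re}\,w_l^2\ge\mathrm{Re}\,z_a^2+Pl/4-1,\qquad|w_l|\le C|z_a|(1+Pl).$$
For $l>m/2$ the same bounds hold with $z_b$ and $m-l$ in place of $z_a$ and $l$.

By (18), $F(w_l)$ satisfies (17) with an extra factor $Ce^{-L/2}$, which is less than $1$ for large $L$. So the update $y_l\mapsto F(w_l)$ preserves (17).

Next we compute the momenta passed to the zones. In the launch zone,
$$\Delta u_M=\chi(w_1)-\chi(z_a)=2X(v+e_1)[1+o(1)],$$
and $2Xv=(1+i)P[1+o(1)]$. In the arrival zone,
$$\Delta u_M=\chi(w_{m-1})-\chi(z_b)+2\pi i=2\pi i-2z_bv+2z_be_{m-1}+O(R^{-2}).$$
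The integer $m$ was chosen so that the imaginary part cancels to leading order:
$$m(2\pi i-2z_bv)=2\pi im-2z_b^2+2z_az_b=\sqrt2\,XR\,[1+o(1)].$$
Using (19), we obtain in both zones

$$\Delta u_M=\tau P\,[1+O(e^{-L/2})+o(1)].\tag{20}$$

**Step 4: the zones.** Write $\zeta_j=\chi(z_j)$. Then $\Delta^2\zeta_j=\Delta^2u_j$ in both zones. Equation (8) is equivalent to $\Delta^2u_j=-e^{-u_j}+g_j$, where
$$g_j=\Delta^2u_j-(1-z_j^{-2})\,2z_j\Delta^2z_j+z_j^{-2}e^{-u_j}.$$
Taylor's formula and (7) give
$$|g_j|\le C\bigl(|e^{-u_j}|+|\Delta\zeta_{j-1}|^2+|\Delta\zeta_j|^2\bigr)/|\zeta_j|.$$

By (14), (20) and Lemma 3, $|\Delta u_j|\le CLd_j$ for $0\le j\le M$. In the launch zone $|\zeta_j|\ge\nu_*$, so
$$|g_j|\le CL^2\Lambda b_j/\nu_*.$$
In the arrival zone $\Delta\zeta_j=\Delta u_j-2\pi i$ and $|\zeta_j|\ge N$, so
$$|g_j|\le C(L^2\Lambda b_j+1)/N=o(1)\,b_j.$$
The last equality holds because $Nb_M\sim2NP^2/L^2\to\infty$.

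In terms of $\delta$, the equations of the zone are those of Lemma 4 with
$$f_j=\bar b_j(e^{-\delta_j}-1+\delta_j)+(\Delta^2\bar u_j+\bar b_j)-g_j+(u_0+\Lambda)\mathbf 1_{j=1},$$
$$\eta P=\Delta u_M-\Delta\bar u_M.$$
We update $\delta$ by solving this linear problem, with $f$ and $\eta$ evaluated at the old unknowns. By (13), (20) and $b_1\ge\Lambda/4$,
$$\|f\|_*+|\eta|\le C\bigl(L^{-4}+e^{-L/2}+\Lambda^{-1}+L^2\Lambda/\nu_*\bigr)+o(1).$$
The term containing $\nu_*$ occurs only in the launch zone, where $\Lambda=\log\nu_*+O(1)$. In the arrival zone, $\Lambda\ge\log K$.

Choose $L$ large, and then $\nu_*$ and $K_0$ large. Lemma 4 shows that the new $\delta$ lies in the prescribed set.

All the updates are continuous, so Brouwer's theorem gives a fixed point. It satisfies (1) at every kicked site, and in case (H) we attach the tails of Lemma 1. The points of the flights and of the word lie in the first quadrant, so the itinerary is allowed.

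**Step 5: the action.** We estimate each part in turn.

- The tail or boundary step, the launch site and the launch zone have gross action bounded in terms of $L$, $\nu_*$ and the boundary data. This uses $\sum d_j^2<\infty$ and $\sum b_j<\infty$.
- The arrival zone contributes $O((M+1)/N)=o(1)$.
- On the free segment, $\sum|\Delta e_l|^2\le\max|e_l|\sum|y_l|=o(1)$ and $\sum|W(w_l)|=o(1)$. Its contribution is $m|v|^2/2+o(1)=\pi/2+o(1)$.
- By (9) and (11), the word contributes (16), up to $o(1)$. ∎

### D. Lower Bound on the Number of Itineraries

The optimal radial profile is a Gaussian density written as a function of its distribution function. Define $\rho$ on $(0,1)$ by
$$\rho=\frac{e^{-w^2/2}}{\sqrt{2\pi}},\qquad t=\int_{-\infty}^w\frac{e^{-x^2/2}}{\sqrt{2\pi}}\,dx.$$
Then $\rho'=-w$ and $\rho\rho''=-1$, and
$$\int_0^1\rho'^2=1,\qquad\int_0^1\log\rho=-\tfrac12\log(2\pi e).\tag{21}$$

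Fix an integer $T$, then a large integer $\lambda$, and let $n\to\infty$. Choose $a<1/2$ with $\rho(a)=\lambda^{-3/4}$, and put $\rho_\lambda(t)=\rho(a+(1-2a)t)$. Take $N=\lfloor\lambda^{-1/2}n\rfloor$, so that
$$n':=n-2\ell=n[1-4\lambda^{-1/2}+o(1)].$$
With $t_j=(j-1)/(n'-1)$, define
$$\bar\nu_j=N'+\lambda n\bigl[\rho_\lambda(t_j)^2-\lambda^{-3/2}\bigr]=\lambda n\rho_\lambda(t_j)^2[1+o(1)].$$
We use words $\nu_j=\lfloor\bar\nu_j\rfloor+\mu_j$ with $\mu_1=0$, choosing the increments of $\mu$ in blocks of $T$.

For a block starting at $j$, let $h=2\lambda\rho_\lambda(t_j)$, so that $2\lambda^{1/4}\le h\le\lambda$. Choose $(\Delta\mu_j,\dots,\Delta\mu_{j+T-1})$ to be an integer point of the ball of radius $h\sqrt T$, subject to two conditions:

- the sum of its coordinates does not have the same sign as $\mu_j$;
- $|\Delta^2\nu|\ge\lambda^{1/8}$ at the sites $j,\dots,j+T-1$.

The first condition retains at least half of the ball, and it keeps $|\mu|\le2T\lambda$. The second removes $T$ slabs of width $O(\lambda^{1/8})$. For large $\lambda$ the number of choices is therefore at least a third of the volume of the ball. Its logarithm is at least
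$$T\bigl[\log h+\tfrac12\log(2\pi e)\bigr]-O(\log T).$$

Stop when between $1$ and $T$ interior sites remain. Set $\mu_j=(-1)^j\lambda^2$ on those sites, and $\mu_{n'}=0$. Then (15) holds with $D=3\lambda^2$ and $K=\lambda^{1/8}/\log(60\lambda^2)$, which tends to infinity with $\lambda$.

The Proposition realizes each of these words, and distinct words give distinct itineraries. By (21), the logarithm of their number, divided by $n$, has lower limit at least
$$\log(2\lambda)-O(T^{-1}\log T)-o_\lambda(1),\tag{22}$$
where $o_\lambda(1)\to0$ as $\lambda\to\infty$.

It remains to evaluate (16). We have
$$\pi\sum(\Delta\sqrt{\nu_j})^2=\frac\pi4\sum\frac{[\Delta\bar\nu_j+\Delta(\nu_j-\bar\nu_j)]^2}{\bar\nu_j}+o(1).$$
Expanding the square gives three terms.

- The drift term is $\pi\lambda(n/n')\int\rho_\lambda'^2+o(1)$.
- The cross term is $o(1)$ by summation by parts. Indeed, $\nu_j-\bar\nu_j$ is bounded, while $\Delta\bar\nu_j/\bar\nu_j$ is $O(1/n)$ with differences $O(1/n^2)$.
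- In the fluctuation term, a block contributes at most $\pi T(h+1)^2/(4\lambda n\rho_\lambda^2)$, up to a factor $1+o(1)$. The total is at most $\pi\lambda(1+\lambda^{-1/4})^2+o(1)$.

Consequently, for large $n$,
$$\pi\lambda[1-o_\lambda(1)]\le\mathrm{Im}S\le\mathcal A\le2\pi\lambda[1+o_\lambda(1)].$$
Given $\varepsilon>0$ and large $s$, take $\lambda=\lfloor(1-\varepsilon)s/2\pi\rfloor$. Since $\varepsilon$ and $T$ are arbitrary, (22) proves the lower bound in Theorem 2. These orbits have $\mathrm{Im}S>0$ and $\nu_{\max}\ge N$, as claimed.

### E. Upper Bound on the Number of Itineraries

We need a form of Stam's inequality [17]. If $Y$ is Lipschitz on $[0,1]$, positive inside and zero at both ends, then
$$\int_0^1\log Y\le\frac12\log\Bigl(\frac1{2\pi e}\int_0^1Y'^2\Bigr).\tag{23}$$
To see this, use Jensen's inequality, $1/\rho=-\rho''$, and the Cauchy–Schwarz inequality:
$$\int\log\frac Y\rho\le\log\int\frac Y\rho=\log\int Y'\rho'\le\frac12\log\int Y'^2.$$
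Then (23) follows from (21).

Now consider any orbit with allowed itinerary and $\mathcal A\le s$, so that $\sum|\Delta z_j|^2\le2s$.

**The end points.** We claim that $z_1$ and $z_n$ are bounded independently of $n$. In (S) this follows from the boundary conditions, since $\alpha\ne1$.

In (H), a nonreal point with symbol $0$ has $(\mathrm{Re}\,z)^2<1/2$. At such a point,
$$\kappa e^{-1/2}|z_j|\le|F(z_j)|\le2\sqrt{2s}.$$
So the claim for $z_1$ holds unless $z_0$ and $z_{-1}$ are both real. In that case the whole orbit is real. It then vanishes identically, because $F(z)$ has the sign of $z$ and $|z_j|$ cannot have a positive maximum. The argument for $z_n$ is the same.

**Division into blocks.** Divide the steps from $z_1$ to $z_n$ into $J$ blocks of lengths $n_b=n/J+O(1)$. Let $z_{(b)}$ be the first point of block $b$, and let $v_b$ be its mean step. Define $a_b$, $c_b$ and $y_b$ by
$$n_b|v_b|^2=\frac{sa_b}J,\qquad\sum_{j\in b}|\Delta z_j-v_b|^2=\frac{sc_b}J,\qquad|z_{(b)}|=y_b\sqrt{sn}.$$
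The averages over blocks satisfy $\bar a+\bar c\le2$. Every point of block $b$ lies within $r=2\sqrt{sn/J}$ of $z_{(b)}$.

Points $z$ and $z'$ in the first and third quadrants satisfy $|z-z'|\ge\max(|z|,|z'|)$. If $|z_{(b)}|>3r$, the block therefore meets at most one of these quadrants. Then (2) gives, with a fixed sign,
$$\Delta\nu_j=\pm\pi^{-1}\mathrm{Im}(z_{(b)}\Delta z_j)+O(r|\Delta z_j|+1).$$
If $|z_{(b)}|\le3r$, the same two facts give $\Delta\nu_j=O(r|\Delta z_j|+1)$.

In either case there is an integer $\mu_b$ such that the root mean square of $\Delta\nu_j-\mu_b$ on the block is at most
$$R_b=\frac s\pi\,y_b\sqrt{c_b}\,[1+o(1)]+CsJ^{-1/2}\sqrt{a_b+c_b}+C.$$

The number of values of $\nu_1$, $\mu_b$ and $\lceil R_b\rceil$ is bounded independently of $n$. Given these values, comparison with the volume of a ball shows that block $b$ has at most $[\sqrt{2\pi e}\,(R_b+2)]^{n_b}$ possible sequences of increments. Hence
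$$\frac1n\log\mathcal N(n,s)\le\frac12\log(2\pi e)+\sup\frac1J\sum_b\log(R_b+2)+o(1),\tag{24}$$
where the supremum is over the orbits under consideration.

**Optimization.** With $\eta=C(J^{-1/4}+s^{-1/2})$, we have
$$R_b+2\le\frac s\pi(y_b+\eta)\bigl(\sqrt{c_b}+\eta\sqrt{a_b+c_b}+\eta\bigr)[1+o(1)].$$
By concavity, the average logarithm of the second bracket is at most $\log(\sqrt{\bar c}+3\eta)$.

For the first bracket, let $y(t)$ on $[0,1]$ interpolate linearly the values $y_1,\dots,y_J,|z_n|/\sqrt{sn}$. Then $\int y'^2\le\bar a+o(1)$, the end values are $o(1)$, and $|y(t)-y_b|\le\eta$ on block $b$.

Extend $y+2\eta$ linearly to zero over an interval of length $\eta$ at each end. This adds at most $18\eta$ to the integral of the squared derivative. Applying (23) after rescaling gives
$$\frac1J\sum_b\log(y_b+\eta)\le\frac12\log\frac{\bar a+19\eta}{2\pi e}+O(\eta|\log\eta|).$$

Since $\bar a\bar c\le1$, Eq. (24) has upper limit at most $\log(s/\pi)+O(\sqrt\eta)$. Letting $J\to\infty$, we obtain
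$$\limsup_{n\to\infty}\frac1n\log\mathcal N(n,s)\le\log\frac s\pi+O(s^{-1/4}).$$
This completes the proof of Theorem 2. ∎

## IV. Conclusion and Discussion

### A. Conclusion

The symbolic formula of Ref. [1] holds, with a relative error uniform in the length, when the kicks along the word are strong. It does not hold for all allowed itineraries. Slow flights cross arbitrarily many cells at bounded cost, and they give access to chaotic motion whose cost per step is arbitrarily small.

As a result, every sufficiently large fixed window of action contains exponentially many candidate orbits. The rate is $\log(s/\pi)+o(1)$. Real-domain chaos is therefore not necessary for exponential growth at bounded action.

### B. Discussion

Three questions remain open.

1. We have not computed the value of $s$ at which exponential growth begins. Our results do not address the lowest actions, which Ref. [1] used to reproduce the wave function at ten steps, and they do not conflict with that computation.

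2. The constructed orbits obey the empirical Stokes rule of Ref. [1] and have positive imaginary action. We have not determined their Stokes multipliers or their Van Vleck prefactors. Theorem 2 counts saddle points by itinerary and does not evaluate their sum.

3. The lower bound applies equally to orbits, and to the constraint $|\mathrm{Im}S|\le s$. The upper bound concerns itineraries and the gross action. Extending it would require control of cancellations in $\mathrm{Im}S$, and of the number of orbits sharing one itinerary.

## Appendix A: Approach to the Origin

We prove Lemma 1. With $z=iy$, Eq. (1) reads
$$G(y_j)=y_{j-1}+y_{j+1},\qquad G(y)=y(2+\kappa e^{y^2}).$$
Let $a=\frac12\arg(2+\kappa e^{i\pi/6})$, so that $0<a<\pi/12$. Put
$$\Gamma=\{|\arg y|<a\},\qquad\Omega=\{y\in\Gamma:|\mathrm{Im}\,y^2|<\pi/6\}.$$

On $\Omega$, the number $(1+2y^2)e^{y^2}$ has modulus at least $1$ and argument at most $\pi/3$ in absolute value. Hence $\mathrm{Re}\,G'\ge2+\kappa/2$. Similarly, $|G(y)|\ge(2+\kappa/2)|y|$.

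The boundary of $\Omega$ is mapped outside $\Gamma$. Indeed, $|\arg G|\ge a$ on its straight parts, and $|\arg G|\ge2a$ on its curved parts. So $G:\Omega\cap G^{-1}(\Gamma)\to\Gamma$ is a covering. It has an inverse branch $g:\Gamma\to\Omega$ with $|g'|\le(2+\kappa/2)^{-1}$, which extends continuously to $\bar\Gamma$ with $g(0)=0$.

Given $y_1\in\Gamma$, the map
$$(y_j)_{j\ge2}\mapsto\bigl(g(y_{j-1}+y_{j+1})\bigr)_{j\ge2}$$
is a contraction on bounded sequences in $\bar\Gamma$. It preserves the bounds $|y_j|\le\mu^{j-1}|y_1|$, where $\mu<1$ and $\mu+\mu^{-1}=2+\kappa/2$. Iterating from $y_j=\mu^{j-1}y_1$ gives a fixed point that is holomorphic in $y_1$. The corresponding points $z_j$, $j\ge2$, have symbol $0$, because $\pi/6<\pi/2-a$.

It remains to determine $w=y_1^2$ from $y_0=z/i$. It suffices to solve
$$w=\mathrm{Log}(y_0/\kappa)-\tfrac12\mathrm{Log}\,w+\mathrm{Log}\bigl[1+(y_2-2y_1)/y_0\bigr].$$
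Let $w_0=\mathrm{Log}(y_0/\kappa)-\frac12\log\log|y_0|$. On the unit disk about $w_0$, we have $\sqrt w\in\Gamma$ for large $|y_0|$, and the right side equals $w_0+o(1)$. By Rouché's theorem there is a unique solution in this disk, and it is holomorphic in $y_0$.

Thus $|z_1|\le C\sqrt{\log|z|}$. The point $z_1$ has symbol $0$, since $|\mathrm{Im}\,z_1^2|\le\pi/3+o(1)$ and $\arg z_1=\pi/2+o(1)$.

Finally, $|W(z_j)|\le|\Delta^2z_j|/2$ when $|z_j|>1$, and $|\mathrm{Im}W(z_j)|\le C|z_j|$ otherwise. The geometric decay of $z_j$ gives the bound on the action. ∎

## Appendix B: The Slow Solution and Its Linearization

*Proof of Lemma 3.* Fix $U_0=-\Lambda$ and vary $d_0$. The recursions are $d_{j-1}-d_j=b_j$ and $b_{j+1}=b_je^{-d_j}$.

The values of $d_0$ for which some $d_j$ is negative form a nonempty open set. So do those for which, for some $j$,
$$d_j>0\quad\text{and}\quad\frac{b_{j+1}}{1-e^{-d_j/2}}<\frac{d_j}2.$$
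By induction, the second condition keeps all later slopes above $d_j/2$, so the two sets are disjoint. The second set contains every solution whose slopes have a positive limit. A value of $d_0$ in neither set therefore gives $d_j\downarrow0$.

The recursions imply
$$d_{j-1}d_j-d_jd_{j+1}=d_j(b_j+b_{j+1})=(b_j-b_{j+1})\,d_j\coth(d_j/2).$$
Summing, and using $2\le d\coth(d/2)\le2+d$, we find
$$2b_j\le d_{j-1}d_j\le(2+d_j)b_j.$$
Hence $1/d_j-1/d_{j-1}=b_j/(d_{j-1}d_j)\to1/2$, which gives both limits in the lemma. We also obtain
$$d_{j-1}^2=d_{j-1}d_j+d_{j-1}b_j\le(2+2d_0)b_j.$$
In particular,
$$\frac{d_0^2}{2+2d_0}\le b_1=e^{\Lambda-d_0}\le d_0.$$
For large $\Lambda$ this forces $\Lambda-\log\Lambda\le d_0\le\Lambda$, and the remaining bounds follow. ∎

*Proof of Lemma 4.* We begin with the continuum problem on $0<t\le L$. With $\omega=\tau t/2$, it is
$$-\delta''+\frac{\tau^2}{2\sinh^2\omega}\,\delta=f,\qquad\delta'(L)=\eta,\qquad|f(t)|\le\frac{2f_*}{t^2}.$$
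The homogeneous equation has the solutions $\psi_1=\omega\coth\omega-1$ and $\psi_2=\coth\omega$. They satisfy $\psi_1'\psi_2-\psi_1\psi_2'=\tau/2$, and
$$|\psi_1|\le C\min(t,t^2),\qquad|\psi_2|\le C(1+1/t).$$
Every bounded solution has the form
$$\delta=c\,\psi_1+\frac2\tau\Bigl(\psi_2\int_0^t\psi_1f+\psi_1\int_t^L\psi_2f\Bigr).$$
The second term is at most $Cf_*\log L$, and its derivative at $L$ is $O(e^{-L}f_*\log L)$. Since $\psi_1'(L)\to\tau/2$, we get $|c|\le C(f_*+|\eta|)$. Therefore
$$\sup|\delta|\le C_1L(f_*+|\eta|),$$
with an absolute constant $C_1\ge1$.

We claim that, for small $P$, discrete solutions satisfy $\max|\delta_j|\le2C_1L(\|f\|_*+|\eta|)$. Suppose not. Then there is a sequence $P\to0$ with
$$\max|\delta_j|=1,\qquad2C_1L(\|f\|_*+|\eta|)<1.$$

Regard $\delta_j$ as a function of $t=Pj$. Since $|\Delta^2\delta_j|\le Cb_j$ and $j^2b_j\to2$, a subsequence converges locally uniformly on $(0,L]$, together with its difference quotients. The limit is a bounded solution of the continuum problem, whose forcing is a weak limit of $f_j/P^2$. It is therefore at most $1/2$ in modulus.

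Consequently, the indices with $|\delta_j|=1$ satisfy $Pj\to0$. At these indices $\bar b_j=b_j[1+o(1)]$. The equation $(2+\bar b_j)\delta_j=\delta_{j-1}+\delta_{j+1}+f_j$ then gives
$$\mathrm{Re}\,\bar b_j\le|f_j|\le b_j/2,$$
which is a contradiction.

The claim implies uniqueness, and hence existence. Finally, sum the equation from $j+1$ to $M$. Using $\sum_{l>j}b_l=d_j$ and $P\le Ld_j$, we obtain
$$|\Delta\delta_j|\le\bigl(L|\eta|+C\max|\delta|+\|f\|_*\bigr)d_j.$$
This gives the stated bound. ∎
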